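\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\T}{\mathsf T}

\title{Neighboring lattices, congruent triangles, and repeated patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct point sets with many copies of a prescribed pattern by modifying the standard lattice independently at many primes.

In three dimensions, we show that $n$ points can span
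\[
        \gg n^{4/3}(\log\log n)^2
\]
congruent copies of any given triangle with algebraic side ratios. Hence the maximum in the congruent triangle problem of Erd\H{o}s and Purdy is not $O(n^{4/3})$, the order given by a 1989 construction of Erd\H{o}s, Hickerson, and Pach. The same bound holds for every non-collinear pattern with algebraic distance ratios. Each such pattern also has $\gg n^{5/3}$ similar copies in a suitable $n$-point set, which answers a question of Brass and Pach.

In higher dimensions, the gain at each prime depends on the parity of the dimension. For even $d\ge4$ it is a factor of $3$. Using towers of number fields, we deduce that every full-dimensional pattern in $\R^d$ with algebraic distance ratios can occur $n^{(d+2)/4+c}$ times among $n$ points, for some $c>0$.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in discrete geometry ask how often one configuration can occur in a finite set. A \emph{pattern} is a finite set $A\subset\R^d$ with at least two points. Let $C_A(n)$ and $S_A(n)$ be the largest possible numbers of subsets of an $n$-point set in $\R^d$ that are, respectively, congruent and similar to $A$. Estimating $C_A(n)$ when $|A|=2$ is the unit distance problem. We call $A$ \emph{algebraic} if all ratios of distances between distinct points of $A$ are algebraic numbers.

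This paper gives lower bounds for algebraic patterns in dimensions $d\ge3$. The idea is easiest to see when $A\subset\Z^d$. For a prime $p$, each totally isotropic subspace of $(\Z/p\Z)^d$ gives rise to unimodular lattices containing $p\Z^d$. Choices at different primes can be combined freely. Thus, for squarefree $q$, the dilate $qA$ lies in a great many unimodular lattices. These fall into boundedly many isometry classes, so a single lattice contains $qA$ in many different orientations. Whatever surplus appears in the count at one prime is multiplied over all the primes dividing $q$.

The lattices in question are Kneser's neighbors \cite{Kneser} and their higher-rank analogues. Accumulating local gains at a highly composite scale goes back to Erd\H{o}s; see \cite{Erdos60}. We now describe three problems to which the construction applies.

\subsection{Congruent triangles in space}

Erd\H{o}s and Purdy \cite{EP} asked for the maximum number of mutually congruent triangles spanned by $n$ points; see \cite[Section 6.1]{BMP} and \cite{BP} for surveys. In the plane this number is at most a constant multiple of the maximum number of unit distances. That comparison is not available in $\R^3$, where the third vertex of a triangle can move on a circle.

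Agarwal and Sharir \cite{AS} proved the upper bound $O_\varepsilon(n^{5/3+\varepsilon})$ in $\R^3$. The lower bound $\gg n^{4/3}$ comes from a construction of Erd\H{o}s, Hickerson, and Pach \cite{EHP}. They placed $n$ points on a sphere so that $\gg n^{4/3}$ pairs subtend a right angle at the center, and each such pair forms a triangle with the center. \'Abrego and Fern\'andez-Merchant \cite{AF} obtained the same order for points in convex position. To our knowledge, no construction of larger order has been given. We show that $n^{4/3}$ is not the true order.

\begin{theorem}\label{thm:triangles}
Let $A\subset\R^3$ be a non-collinear algebraic pattern. Then
\[
        C_A(n)\gg_A n^{4/3}(\log\log n)^2.
\]
\end{theorem}

For instance, $A$ can be an equilateral triangle or the vertex set of any Platonic solid. The bound is larger by a factor of $\log\log n$ than Erd\H{o}s's lower bound \cite{Erdos60} for the number of unit \emph{distances} in $\R^3$. It does not improve the exponent $4/3$, and we do not determine the order of the maximum.

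\subsection{Similar copies in space}

Elekes and Erd\H{o}s \cite{EE} proved that $S_A(n)\gg_A n^2$ for planar algebraic patterns. Much less is known for patterns that span $\R^3$. The bound of Sharir, Sheffer, and Zahl \cite{SSZ} for similar triangles gives $S_A(n)\ll_A n^{15/7}$, while counting homothetic copies gives $S_A(n)\gg_A n^{4/3}$ for algebraic $A$ \cite{EE}. Brass and Pach \cite{BP} asked whether there is a three-dimensional pattern with $S_A(n)/n^{4/3}\to\infty$. By Theorem~\ref{thm:triangles}, this already happens for copies of a single size. Letting the size vary gains a power of $n$.

\begin{theorem}\label{thm:similar}
Let $A\subset\R^3$ be an algebraic pattern that is not contained in a plane. Then
\[
        S_A(n)\gg_A n^{5/3}.
\]
\end{theorem}

When $A$ has rational coordinates, the arithmetic behind Theorems~\ref{thm:triangles} and~\ref{thm:similar} is the classical count of rational rotations with a given denominator; see Baake \cite{Baake}. Our argument uses no exact formula of this kind. As a result, it works in every dimension and over every number field with a real embedding, with constants controlled by the root discriminant.

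\subsection{Higher dimensions}

For $d\ge4$, constructions of Lenz type produce many congruent copies of patterns that can be placed on mutually orthogonal concentric circles; see \cite{AS,BMP}. Most patterns cannot be placed in this way. The next theorem gives an exponent that grows linearly with $d$ without any such assumption.

\begin{theorem}\label{thm:higher}
Let $d\ge3$, and let $A\subset\R^d$ be an algebraic pattern of affine dimension at least $d-1$.
\begin{enumerate}
\item If $d$ is odd, then
\[
        C_A(n)\gg_A n^{(d+1)^2/(4d)}(\log\log n)^2.
\]
\item If $d$ is even, then there is a constant $c_A>0$ such that
\[
        C_A(n)\gg_A n^{(d+2)/4+c_A}.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:triangles} is the case $d=3$. The constant $c_A$ in even dimensions comes from towers of number fields in which many primes split. This amplification is the one introduced in OpenAI's counterexample to the planar unit distance conjecture \cite{OpenAI,Remarks}. The closest earlier result is due to Bhattacharya and Goenka \cite{BG}, who proved $C_A(n)\gg_A n^{1+c_A}$ for every pattern in the plane. The additional point here is that the constant gain per prime seen in the plane persists in all even dimensions.

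\medskip

\textbf{Notation.} The relations $X\ll Y$ and $Y\gg X$ mean that $|X|\le CY$ for a constant $C$, whose dependence on parameters is shown by subscripts. All asymptotic bounds are for sufficiently large $n$. For a number field $K$ of degree $D$, we write $\cO_K$ for its ring of integers, $\Delta_K$ for its discriminant, and $\operatorname{rd}(K)=|\Delta_K|^{1/D}$ for its root discriminant. The norm of an ideal $\fq$ is $\Nm\fq$. If $x$ is a scalar, vector, or matrix over $K$, then $\|x\|$ is the largest absolute value of a conjugate of an entry of $x$. We put $x\cdot y=\sum_i x_iy_i$.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:construction} develops the construction and applies it over a fixed field, proving Theorems~\ref{thm:triangles}, \ref{thm:similar}, and~\ref{thm:higher}(1). Section~\ref{sec:towers} applies it along a tower to prove Theorem~\ref{thm:higher}(2). Section~\ref{sec:conclusion} lists some remaining questions. Two estimates from the geometry of numbers are proved in Appendix~\ref{sec:appendix}.

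\section{A neighboring-lattice construction and its applications}\label{sec:construction}

Throughout, $d\ge3$ and
\[
        d=2m+e,\qquad e\in\{0,1\},\qquad s:=m(m-1+e).
\]
Thus $1+s/d$ equals $(d+1)^2/(4d)$ for odd $d$, and $(d+2)/4$ for even $d$.

Fix an algebraic pattern $A\subset\R^d$ of affine dimension at least $d-1$. Replacing $A$ by a similar set changes neither $C_A$ nor $S_A$. Scale $A$ so that one of its distances is $1$, and translate it so that $0\in A$. All inner products of elements of $A$ are then algebraic. The Gram--Schmidt process gives an orthonormal basis in which $A$ has algebraic coordinates. After clearing denominators, we may therefore assume that
\[
        0\in A\subset\cO_{K_0}^d
\]
for a number field $K_0\subset\R$. Put $H:=\max_{a\in A}\|a\|\ge1$.

Let $K$ be any number field with $K_0\subseteq K\subset\R$, and write
\[
        \cO:=\cO_K,\qquad D:=[K:\Q],\qquad
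        \rho:=\operatorname{rd}(K),\qquad \beta:=(d\rho)^{d/2}.
\]
We do not require $K$ to be totally real.

Call a prime ideal $\fp\nmid2$ of $\cO$ \emph{admissible} if the form $x\cdot x$ on $(\cO/\fp)^d$ has a totally isotropic subspace of dimension $m$. For odd $d$, every $\fp\nmid2$ is admissible. For even $d$, it suffices that $-1$ be a square modulo $\fp$. If $\fq$ is a product of distinct admissible primes, define
\[
        w(\fq):=\prod_{\fp\mid\fq}\bigl(1+2(\Nm\fp)^{-e}\bigr).
\]
Each factor is $1+2/\Nm\fp$ in odd dimensions and $3$ in even dimensions.

\subsection{Counting lattices and frames}

We begin at a single prime.

\begin{lemma}\label{lem:local}
Let $\fp$ be an admissible prime of norm $\nu$. Let $\cO_\fp$ be the localization of $\cO$ at $\fp$, let $\pi$ generate its maximal ideal, and put $M=\cO_\fp^d$. There is a family $\mathcal L_\fp$ of $\cO_\fp$-modules with
\[
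        \nu^s(1+2\nu^{-e})\le|\mathcal L_\fp|\le\nu^{2d^2}
\]
such that every $L\in\mathcal L_\fp$ satisfies
\[
        \pi M\subseteq L\subseteq\pi^{-1}M,\qquad
        L\cdot L\subseteq\cO_\fp,\qquad
        [L:L\cap M]=[M:L\cap M].
\]
\end{lemma}

\begin{proof}
Let $U\subset M/\pi M$ be a totally isotropic subspace of dimension $j\ge0$. Lift a basis of $U$ to $u_1,\dots,u_j\in M$. These vectors extend to a basis of $M$, and the dual basis supplies $v_1,\dots,v_j\in M$ with $u_a\cdot v_b=\delta_{ab}$. Write $u_a\cdot u_b=\pi c_{ab}$ with $c_{ab}\in\cO_\fp$.

Let $X$ be a $j\times j$ matrix over $\cO_\fp$ with $X_{ab}+X_{ba}=-c_{ab}$ for all $a,b$. Since $2$ is a unit, such matrices have $\nu^{j(j-1)/2}$ distinct reductions modulo $\pi$. Put
\[
        u_a^X:=u_a+\pi\sum_b X_{ab}v_b.
\]
Then
\[
        u_a^X\cdot u_b^X\equiv\pi(c_{ab}+X_{ab}+X_{ba})=0\pmod{\pi^2}.
\]
Define
\[
        M_U:=\{x\in M:x\cdot u_a\in\pi\cO_\fp\text{ for all }a\},
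        \qquad
        L(U,X):=M_U+\sum_{a=1}^j\cO_\fp\,\pi^{-1}u_a^X,
\]
and write $L=L(U,X)$. The congruence above and the definition of $M_U$ give $L\cdot L\subseteq\cO_\fp$. Clearly $\pi M\subseteq L\subseteq\pi^{-1}M$ and $[M:M_U]=\nu^j$. The vectors $u_a^X$ lie in $M_U$ and are independent modulo $\pi M$. Hence $L\cap M=M_U$ and $[L:M_U]=\nu^j$. So $L$ has the three stated properties.

The image of $\pi L$ in $M/\pi M$ is $U$, so different subspaces give different modules. Suppose that $L(U,X)=L(U,X')$, with the same choice of the $u_a$ and $v_b$. Then, for every $a$,
\[
        \sum_b(X_{ab}-X'_{ab})v_b
        =\pi^{-1}\bigl(u_a^X-u_a^{X'}\bigr)\in L\cap M=M_U.
\]
Taking inner products with the $u_b$ shows that $X\equiv X'\pmod\pi$.

Let $\mathcal L_\fp$ consist of the modules obtained with $j\in\{m-1,m\}$. The number of totally isotropic $j$-dimensional subspaces is
\[
        N_j=\genfrac{[}{]}{0pt}{}{m}{j}_{\nu}\ \prod_{i=m-j}^{m-1}(\nu^{i+e}+1),
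\]
where the first factor is a Gaussian binomial coefficient \cite[Section 9.4]{BCN}. Consequently,
\begin{align*}
        N_m\,\nu^{\binom m2}
        &\ge(1+\nu^{-e})\,\nu^{\binom m2+em+\binom m2}=\nu^s+\nu^{s-e},\\
        N_{m-1}\,\nu^{\binom{m-1}2}
        &\ge\nu^{(m-1)+\binom m2+e(m-1)+\binom{m-1}2}=\nu^{s-e}.
\end{align*}
Adding these gives the lower bound. For the upper bound, each $L$ is free of rank $d$ and is determined by the images of a basis in $\pi^{-1}M/\pi M$. This quotient has $\nu^{2d}$ elements.
\end{proof}

To compare the resulting lattices uniformly in $K$, we record a few short vectors in each. A \emph{frame} is an invertible $d\times d$ matrix $B$ over $K$ such that $\|B\|\le\beta$ and the Gram matrix $B^\T B$ has entries in $\cO$.

\begin{proposition}\label{prop:frames}
Let $\fq$ be a product of distinct admissible primes. There are at least
\[
        (d\beta)^{-4d^3D}\,(\Nm\fq)^s\,w(\fq)
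\]
frames $B$ such that $\alpha B$ has entries in $\cO$ for every $\alpha\in\fq$.
\end{proposition}

\begin{proof}
Choose $L_\fp\in\mathcal L_\fp$ for each $\fp\mid\fq$, and put $L_\fp=\cO_\fp^d$ at all other primes. There is an $\cO$-lattice $L\subset K^d$ with these localizations \cite[\S81]{OMeara}. By Lemma~\ref{lem:local}, we obtain at least $(\Nm\fq)^sw(\fq)$ distinct lattices. Each satisfies
\[
        \fq\,\cO^d\subseteq L,\qquad L\cdot L\subseteq\cO,\qquad
        [L:L\cap\cO^d]=[\cO^d:L\cap\cO^d],
\]
because these relations hold at every prime.

By Lemma~\ref{lem:short}, each such $L$ contains the columns $b_1,\dots,b_d$ of a frame $B$. Let $\alpha\in\fq$, and let $\mathbf e_i$ be a standard basis vector. Then $\alpha\mathbf e_i\in L$, so $\alpha B_{ik}=\alpha\mathbf e_i\cdot b_k\in\cO$.

It remains to bound the number of our lattices that contain the columns of a given frame $B$. Put $G=B^\T B$, and suppose that $\fp\nmid\det G$. Every $x\in L_\fp$ has $B^\T x\in\cO_\fp^d$, and therefore
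\[
        x=BG^{-1}B^\T x\in B\cO_\fp^d.
\]
Thus $L_\fp=B\cO_\fp^d$ is determined by $B$. At a prime dividing $\det G$ there are at most $(\Nm\fp)^{2d^2}$ choices for $L_\fp$. Since $\|G\|\le d\beta^2$, we have $\|\det G\|\le d!\,(d\beta^2)^d\le(d\beta)^{2d}$. The number of lattices in question is therefore at most
\[
        |N_{K/\Q}(\det G)|^{2d^2}\le(d\beta)^{4d^3D}.\qedhere
\]
\end{proof}

\subsection{From frames to point sets}

For $R\ge1$, let $\Omega(R):=\{x\in\cO^d:\|x\|\le R\}$.

\begin{lemma}\label{lem:transfer}
Let $Y\ge1$. Let $\mathcal X$ be a finite nonempty set of pairs $(\alpha,B)$, where $\alpha\in\cO$ is a positive real number with $\|\alpha\|\le Y$, and $B$ is a frame such that $\alpha B$ has entries in $\cO$. Then there is a set $P\subset\R^d$ with
\[
        |P|\le(6d\beta HY)^{dD}
\]
that has at least
\[
        \frac{Y^{dD}\,|\mathcal X|}{2\,|A|!\,(3d\beta^2)^{d^2D}}
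\]
subsets, each congruent to $\alpha A$ for some $\alpha$ occurring in $\mathcal X$.
\end{lemma}

\begin{proof}
The columns of the Gram matrix of a frame lie in $\Omega(d\beta^2)$. By Lemma~\ref{lem:box}, at most $(3d\beta^2)^{d^2D}$ Gram matrices occur. Let $\mathcal X'\subseteq\mathcal X$ consist of the pairs with the most frequent Gram matrix $G$, and fix a frame $B_0$ with $B_0^\T B_0=G$. Put $R=d\beta HY$ and
\[
        P:=(B_0^\T)^{-1}\Omega(2R)\subset K^d\subset\R^d.
\]
Lemma~\ref{lem:box} gives $|P|\le(6R)^{dD}$.

For $(\alpha,B)\in\mathcal X'$, the real matrix $g_B:=(B_0^\T)^{-1}B^\T$ is orthogonal, since
\[
        g_B^\T g_B=BG^{-1}B^\T=I.
\]
Hence, for each $z\in\Omega(R)$, the map
\[
        \varphi(x):=(B_0^\T)^{-1}z+\alpha g_Bx
\]
is a similarity of ratio $\alpha$. If $a\in A$, then $\alpha B^\T a\in\cO^d$ and $\|\alpha B^\T a\|\le R$. Therefore
\[
        B_0^\T\varphi(a)=z+\alpha B^\T a\in\Omega(2R),
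\]
which means that $\varphi(A)\subseteq P$.

The map $\varphi$ determines $z$, $\alpha$, and $B$. Also $|\Omega(R)|\ge(R/\sqrt\rho)^{dD}\ge Y^{dD}$ by Lemma~\ref{lem:box}. We have thus found at least $Y^{dD}|\mathcal X'|$ similarities that take $A$ into $P$. Since $A$ has affine dimension at least $d-1$, at most two similarities have a given restriction to $A$. So each image $\varphi(A)$ arises at most $2\,|A|!$ times.
\end{proof}

For congruent copies, the two preceding results combine as follows.

\begin{corollary}\label{cor:main}
There is a constant $C$, depending only on $A$ and not on $K$, with the following property. Let $\Lambda\ge(2\rho)^C$, and let $q$ be a positive integer such that $q\cO$ is a product of distinct admissible primes. If $n\ge(\Lambda q)^{dD}$, then
\[
        C_A(n)\ge\Lambda^{-D}\,q^{(d+s)D}\,w(q\cO).
\]
\end{corollary}

\begin{proof}
Since $\beta=(d\rho)^{d/2}$ and $\rho\ge1$, we can choose $C$ so that $(2\rho)^C$ exceeds both $6d\beta H$ and $2\,|A|!\,(3d\beta^2)^{d^2}(d\beta)^{4d^3}$. Apply Proposition~\ref{prop:frames} to $\fq=q\cO$, which has norm $q^D$. Then apply Lemma~\ref{lem:transfer}, with $Y=q$, to the pairs $(q,B)$. This gives a set of at most $n$ points with the required number of copies of $qA$. Dilate it by $1/q$ and add arbitrary points until there are $n$.
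\end{proof}

\subsection{Application I: congruent copies in odd dimensions}

\begin{proof}[Proof of Theorems~\ref{thm:triangles} and~\ref{thm:higher}(1)]
Take $K=K_0$ and $\Lambda=(2\rho)^C$, so that $D$ and $\Lambda$ depend only on $A$. Put
\[
        Y:=\Lambda^{-1}n^{1/(dD)},\qquad y:=\tfrac14\log Y.
\]
Let $q_0$ be the product of the primes $p\le y$ that do not divide $2\Delta_K$. Then $q_0\le4^y\le Y^{1/2}$. By Bertrand's postulate, there is a prime $q_1\in[Y/(2q_0),Y/q_0]$. For large $n$ it exceeds both $y$ and $2|\Delta_K|$. Hence $q:=q_0q_1$ lies in $[Y/2,Y]$, and $q\cO$ is a product of distinct primes not dividing $2$. These are admissible because $d$ is odd.

With $O_A(1)$ exceptions, every prime ideal of norm at most $y$ divides $q$. Mertens' theorem for $K$ \cite{Rosen} states that $\sum_{\Nm\fp\le y}1/\Nm\fp=\log\log y+O_K(1)$. It follows that
\[
        w(q\cO)\gg_A\prod_{\Nm\fp\le y}\Bigl(1+\frac2{\Nm\fp}\Bigr)
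        \gg_A(\log y)^2\gg_A(\log\log n)^2.
\]
Corollary~\ref{cor:main} now gives $C_A(n)\gg_A n^{1+s/d}(\log\log n)^2$. When $d=3$ we have $s=1$, and the exponent is $4/3$.
\end{proof}

\subsection{Application II: similar copies}

\begin{proof}[Proof of Theorem~\ref{thm:similar}]
Here $d=3$ and $s=1$. Take $K=K_0$, and define $Y$ and $X$ by
\[
        (18\beta HY)^{3D}=n,\qquad Y=\sqrt\rho\,X^{1/D}.
\]
Thus $X\gg_A n^{1/3}$.

By the ideal counting theorem and M\"obius inversion, there are $\gg_K X$ squarefree ideals $\fq$ coprime to $2$ with $X/2<\Nm\fq\le X$. Minkowski's theorem, with the normalization of Appendix~\ref{sec:appendix}, gives a nonzero $\alpha\in\fq$ with $\|\alpha\|\le Y$. We may take $\alpha>0$. The integral ideal $\alpha\fq^{-1}$ has norm at most $2\rho^{D/2}$, so each $\alpha$ arises from $O_K(1)$ ideals $\fq$. We therefore obtain $\gg_K X$ distinct values of $\alpha$.

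For each of these values, Proposition~\ref{prop:frames} provides $\gg_K X$ frames $B$ such that $\alpha B$ has entries in $\cO$. Apply Lemma~\ref{lem:transfer} to the resulting $\gg_K X^2$ pairs. It yields a set of at most $n$ points with
\[
        \gg_A Y^{3D}X^2\gg_A n^{5/3}
\]
subsets similar to $A$.
\end{proof}

\section{Amplification in towers and its application}\label{sec:towers}

When $d$ is even, every prime ideal dividing $q$ contributes a factor of $3$ in Corollary~\ref{cor:main}. If $t$ prime factors of $q$ split completely in $K$, the gain is at least $3^{tD}$, while the loss is a fixed power of $(2\rho)^D$. We therefore need fields of large degree in which $t$ is much larger than $\log\rho$.

\subsection{Towers with many split primes}

The following lemma is a standard use of the method of Golod and Shafarevich \cite{GS}, with splitting imposed as in Hajir, Maire, and Ramakrishna \cite{HMR}. See also \cite{OpenAI,Remarks}.

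\begin{lemma}\label{lem:tower}
Let $\ell$ be sufficiently large, let $r$ be the product of the first $\ell$ primes congruent to $1$ modulo $4$, and put $t=\lfloor\ell^2/5\rfloor$. There are totally real fields $\Q=F_0\subset F_1\subset\cdots$ and distinct primes $p_1,\dots,p_t\equiv1\pmod4$ such that:
\begin{enumerate}
\item $[F_j:\Q]=2^j$, only primes dividing $r$ ramify in $F_j$, and $\operatorname{rd}(F_j)\le r$;
\item each $p_i$ splits completely in $K_0$ and in every $F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=r_1\cdots r_\ell$. Let $\Gamma$ be the Galois group of the maximal totally real pro-$2$ extension of $\Q$ unramified outside $r$. Its Frattini quotient is the Galois group of $E=\Q(\sqrt{r_1},\dots,\sqrt{r_\ell})$, so $\Gamma$ has generator rank $\ell$. By Shafarevich's bound, its relation rank is at most $\ell+1$ \cite[Chapter 11]{Koch}.

Choose $t$ primes $p_i$ that split completely in the Galois closure of $K_0E(\sqrt{-1})$. Their Frobenius elements lie in the Frattini subgroup of $\Gamma$. Let $\overline\Gamma$ be the quotient of $\Gamma$ by the closed normal subgroup that these elements generate. It has generator rank $\ell$ and relation rank at most $\ell+1+t<\ell^2/4$. The Golod--Shafarevich theorem says that a nontrivial finite $2$-group of generator rank $\ell$ has relation rank greater than $\ell^2/4$ \cite[Chapter 7]{Koch}. Hence $\overline\Gamma$ is infinite.

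Take a descending chain of open normal subgroups of $\overline\Gamma$, each of index $2$ in the preceding one, and let $F_j$ be their fixed fields. Every $p_i$ splits completely in $F_j$. All ramification is tame, since $r$ is odd. The exponent of each $r_i$ in $\Delta_{F_j}$ is therefore less than $[F_j:\Q]$, which gives $\operatorname{rd}(F_j)\le r$.
\end{proof}

\subsection{Application III: congruent copies in even dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(2)]
In the notation of Lemma~\ref{lem:tower}, put $K_j:=K_0F_j\subset\R$ and $D_j:=[K_j:\Q]$. Then $D_j\to\infty$ and $D_j\le D_{j+1}\le2D_j$. Root discriminants are submultiplicative under taking composita, so $\operatorname{rd}(K_j)\le r\operatorname{rd}(K_0)$. Corollary~\ref{cor:main} thus applies to every $K_j$ with
\[
        \Lambda:=\bigl(2r\operatorname{rd}(K_0)\bigr)^C.
\]
The prime number theorem in arithmetic progressions gives $\log\Lambda\ll_A\ell\log\ell$. Since $t\gg\ell^2$, we can fix $\ell$ so large that
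\begin{equation}\label{eq:gain}
        3^t\ge2\Lambda(2\Lambda)^{d+s}.
\end{equation}
Put $q_0:=p_1\cdots p_t$. Fix $Z_0\ge2$ so large that, for every $u\ge Z_0/(\Lambda q_0)$, the interval $[u/2,u]$ contains a prime congruent to $1$ modulo $4$ that does not divide $q_0r\Delta_{K_0}$.

Given a large $n$, let $j$ be the largest index with $n^{1/(dD_j)}\ge Z_0$. Write $K=K_j$, $D=D_j$, and $Z=n^{1/(dD)}$. Since $D_{j+1}\le2D$, we have $Z_0\le Z<Z_0^2$. Choose a prime $q_1$ as above with $u=Z/(\Lambda q_0)$, and set $q:=q_0q_1$. Then
\[
        \frac Z{2\Lambda}\le q\le\frac Z\Lambda.
\]

The integer $q$ is squarefree, and its prime factors are unramified in $K$ and congruent to $1$ modulo $4$. So $q\cO$ is a product of distinct admissible primes. Each $p_i$ splits completely in $K$, whence $w(q\cO)\ge3^{tD}$. Corollary~\ref{cor:main} and \eqref{eq:gain} give
\[
        C_A(n)\ge\left(\frac{3^t}{\Lambda}\Bigl(\frac Z{2\Lambda}\Bigr)^{d+s}\right)^{D}
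        \ge2^D\,n^{1+s/d}.
\]
Finally, $Z<Z_0^2$ implies $D>\log n/(2d\log Z_0)$. The theorem follows with $c_A=\log2/(2d\log Z_0)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The difference between odd and even dimensions is already visible in Lemma~\ref{lem:local}. In even dimensions there are two families of maximal isotropic subspaces, and the isotropic subspaces of one dimension less contribute about as much as either family. In odd dimensions there is a single dominant family, and the surplus at $\fp$ has relative size only $2/\Nm\fp$. The $t$ split primes of Lemma~\ref{lem:tower} then gain at most $O((\log t)^2)$ per degree, which does not cover the cost of the discriminant. Our argument therefore leaves open whether the number of congruent triangles among $n$ points in $\R^3$ is at most $n^{4/3+o(1)}$.

We also do not know whether the exponent $5/3$ in Theorem~\ref{thm:similar} is sharp. Finally, the construction needs the coordinates of $A$ to lie in a number field. It would be interesting to know whether every triangle, including one with transcendental side ratios, satisfies $C_A(n)/n^{4/3}\to\infty$.

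\appendix

\section{Some auxiliary estimates}\label{sec:appendix}

We keep the notation of Section~\ref{sec:construction}. Embed $K$ in $K_\R=\R^{r_1}\times\mathbb C^{r_2}$, where $(r_1,r_2)$ is the signature of $K$. Use Lebesgue measure on each real factor and twice Lebesgue measure on each complex factor. An ideal $\fq$ then has covolume $\rho^{D/2}\Nm\fq$. The function $\|\cdot\|$ extends to the maximum norm on $K_\R$, whose unit ball has volume $2^{r_1}(2\pi)^{r_2}\ge2^D$. Hence $\cO^d$ has covolume $\rho^{dD/2}$ in $K_\R^d$, and the unit ball of $K_\R^d$ has volume at least $2^{dD}$.

\begin{lemma}\label{lem:box}
For $R\ge1$, we have $(R/\sqrt\rho)^{dD}\le|\Omega(R)|\le(3R)^{dD}$.
\end{lemma}

\begin{proof}
A nonzero algebraic integer has a conjugate of absolute value at least $1$. The open balls of radius $1/2$ centered at the points of $\Omega(R)$ are therefore disjoint. They lie in a ball of radius $R+1/2$, so $|\Omega(R)|\le(2R+1)^{dD}$.

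For the lower bound, averaging shows that some ball of radius $R/2$ contains at least $R^{dD}\rho^{-dD/2}$ points of $\cO^d$. Subtracting one of these points from all of them gives distinct elements of $\Omega(R)$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $L\subset K^d$ be an $\cO$-lattice of full rank with $L\cdot L\subseteq\cO$ and $[L:L\cap\cO^d]=[\cO^d:L\cap\cO^d]$. Then $L$ contains $K$-linearly independent vectors $b_1,\dots,b_d$ with $\|b_i\|\le\beta$.
\end{lemma}

\begin{proof}
Put $N=dD$. The index condition says that $L$ has covolume $\rho^{N/2}$ in $K_\R^d$. Let $\lambda_1\le\dots\le\lambda_N$ be its successive minima as a $\Z$-lattice. Minkowski's second theorem gives $\lambda_1\cdots\lambda_N\le\rho^{N/2}$.

Let $x\in L$ be nonzero. Since $K\subset\R$, the algebraic integer $x\cdot x$ is nonzero, so $1\le\|x\cdot x\|\le d\|x\|^2$. Thus $\lambda_1\ge d^{-1/2}$. With $k=N-D+1$, we obtain
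\[
        d^{-(N-D)/2}\,\lambda_k^D\le\rho^{N/2},
\]
and hence $\lambda_k\le(d\rho)^{d/2}=\beta$. So $L$ contains $k>(d-1)D$ vectors of norm at most $\beta$ that are linearly independent over $\Q$. They cannot lie in a proper $K$-subspace of $K^d$, and so $d$ of them are linearly independent over $K$.
\end{proof}

\end{document}
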